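\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\dks}{\textsc{Densest $k$-Subgraph}}
\newcommand{\sks}{\textsc{Sparsest $k$-Subgraph}}
\newcommand{\pvc}{\textsc{Partial Vertex Cover}}
\newcommand{\maxcut}{\textsc{Max Cut}}
\newcommand{\abp}{\textsc{$(a,b)$-Partition}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\mc}{\mathsf{mc}}
\newcommand{\score}{\mathsf{sc}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{#1:\\ \emph{Input:} #2\\ \emph{Output:} #3}}\medskip}

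\title{Densest subgraphs, partial vertex covers, and cuts\\ in permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \dks{} problem asks for $k$ vertices of a graph that induce as many edges as possible. Corneil and Perl showed in 1984 that it is polynomial-time solvable on cographs and NP-complete on comparability graphs. We settle the intermediate case of permutation graphs. The problem is NP-complete on this class, even when the vertex set is the union of three cliques.

More generally, we classify all problems that ask for $k$ vertices maximizing a fixed linear combination of the number of edges inside the set and the number of edges leaving it. Unless the objective is a multiple of the degree sum, the problem is NP-complete on permutation graphs. This includes \sks{} and \pvc{}.

Along the way, we show that \maxcut{} is NP-complete on permutation graphs with clique number three. This bound on the clique number is best possible unless $\mathsf{P}=\mathsf{NP}$.
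\end{abstract}

\section{Introduction}

One of the most basic clustering tasks is to find a single tightly connected group of a prescribed size. If the group must be a clique, then the task is easy on perfect graphs. When there is no clique of the required size, it is natural to ask for the set that comes closest to being one. This leads to a problem that has been studied intensively, both on special graph classes~\cite{CP84} and in the theory of approximation algorithms~\cite{FKP01}.

\problem{\dks}{A graph $G$ and an integer $k$.}{A set $S$ of $k$ vertices such that the number $e(S)$ of edges with both ends in $S$ is maximum.}

Several related problems also count the number $\cut(S)$ of edges with exactly one end in $S$. They belong to a common family~\cite{BEPT15,KKNS22}, with one member for each fixed pair of rational numbers $a$ and $b$.

\problem{\abp}{A graph $G$ and an integer $k$.}{A set $S$ of $k$ vertices such that $a\cdot e(S)+b\cdot\cut(S)$ is maximum.}

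\noindent The pairs $(1,0)$, $(-1,0)$ and $(1,1)$ give \dks{}, \sks{} and \pvc{}, respectively. The pairs $(0,1)$ and $(0,-1)$ ask for a largest and a smallest cut with a side of size $k$. In statements about NP-completeness, the input also contains a threshold, and the question is whether the objective can reach it. Membership in $\mathsf{NP}$ is always immediate.

\medskip

\noindent\textbf{Previous work.}
Corneil and Perl~\cite{CP84} began the classification of \dks{} on classes of perfect graphs. They proved that it is NP-complete on chordal graphs and on bipartite graphs, and hence on comparability graphs. They also gave polynomial-time algorithms for cographs and split graphs. The result for cographs extends to all classes of bounded clique-width~\cite{BGP13}. Permutation graphs lie between cographs and comparability graphs, and to our knowledge their status has remained open since~\cite{CP84}.

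For nearby classes, progress has mostly come from approximation algorithms. Backer and Keil~\cite{BK10} gave $3/2$-approximations for bipartite permutation graphs and proper interval graphs. Nonner~\cite{Nonner16} gave an approximation scheme for interval graphs, and Alimi et al.~\cite{AMPR26} recently treated convex bipartite graphs. The problems \sks{} and \pvc{} are equivalent as exact problems. They are NP-hard on chordal graphs~\cite{WBG12} and on bipartite graphs~\cite{AS14,JV15}.

Two hardness results for permutation graphs are close to ours. First, de Figueiredo, de Melo, Oliveira, and Silva~\cite{FMOS23} proved that \maxcut{} is NP-complete on this class, adapting the reduction of Adhikary et al.~\cite{ABMR23} for interval graphs. Their graphs contain cliques of polynomial size. By adding isolated vertices and taking complements, their theorem yields hardness of \abp{} on permutation graphs for $a=0$ and $b\neq 0$. Second, Galesi, Huynh, Patey, and Ranjbar~\cite{GHPR25} proved that \textsc{Cluster Deletion} is NP-complete on permutation graphs.

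\medskip

\noindent\textbf{Our contributions.}
Our main result determines the complexity of \dks{} on permutation graphs.

\begin{thm}\label{thm:dks}
\dks{} is NP-complete on permutation graphs, even on those whose vertex set is the union of three cliques.
\end{thm}

\Cref{thm:dks} is one case of a complete classification.

\begin{thm}\label{thm:dichotomy}
Let $a$ and $b$ be rational numbers.
\begin{enumerate}
\item If $a<2b$, then \abp{} is NP-complete on permutation graphs whose vertex set is the union of three stable sets.
\item If $a>2b$, then \abp{} is NP-complete on permutation graphs whose vertex set is the union of three cliques.
\end{enumerate}
\end{thm}

In the remaining case $a=2b$, the objective is $b$ times the degree sum of $S$, so the problem is solved on every graph by sorting the degrees.

The proof uses the padding idea of Galesi et al.~\cite{GHPR25}. They join their instance to large cliques whose sizes encode costs. An exchange argument fixes the behavior of these cliques in an optimal solution, and the cross terms of the quadratic objective then become the desired linear costs. We also encode linear costs in the sizes of padding sets, and control these sets by an exchange argument. For our problems a join is of no use, since it changes the degrees of all the original vertices by the same amount. We instead attach the padding along overlapping windows. This gives each gadget its own price without creating a clique on four vertices.

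The graphs that we pad come from a new reduction for \maxcut{}, which strengthens the theorem of~\cite{FMOS23}.

\begin{thm}\label{thm:maxcut}
\maxcut{} is NP-complete on permutation graphs with clique number at most three.
\end{thm}

Triangle-free permutation graphs are bipartite, so \maxcut{} is trivial on them. As in~\cite{ABMR23,FMOS23}, our reduction has heavy gadgets with two states and light vertices that link them. All our links have the same length, which is in the spirit of the reduction of Barsukov and Roy~\cite{BR22} for interval graphs with two interval lengths. The starting point is Barahona's encoding of stable sets by a planar spin system in a magnetic field~\cite{Barahona82}.

Finally, the case of \sks{} can be stated without mentioning graphs, since the edges of a permutation graph are the inversions of a permutation.

\begin{cor}\label{cor:inversions}
Given a permutation and integers $k$ and $t$, it is NP-complete to decide whether some subsequence of length $k$ has at most $t$ inversions. This holds even for permutations with no decreasing subsequence of length four.
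\end{cor}

For $t=0$ this is the longest increasing subsequence problem. For arbitrary $t$ it is fixed-parameter tractable in $k$, because each of the $k!$ possible patterns can be tested with the algorithm of Guillemot and Marx~\cite{GM14}.

\section{Preliminaries}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. We write $\alpha(G)$ for the maximum size of a stable set of $G$, and $\mc(G)$ for the maximum of $\cut(S)$ over all $S\subseteq V(G)$. The \defn{volume} of $S$ is
\[
   \vol(S):=\sum_{v\in S}\deg(v)=2e(S)+\cut(S).
\]
A subscript indicates the graph when needed. Two disjoint vertex sets are \defn{complete} to each other if all edges between them are present.

A graph is a \defn{permutation graph} if there are two linear orders of its vertices such that two vertices are adjacent exactly when the orders disagree on them. This class is closed under taking induced subgraphs and complements; see~\cite{Golumbic04} for background. We will describe permutation graphs by points in the plane, with ties allowed.

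\begin{fact}\label{fact:points}
Suppose that each vertex $v$ of $G$ is assigned a point $(x_v,y_v)$, and that $u$ and $v$ are adjacent if and only if $(x_u-x_v)(y_u-y_v)<0$. Then $G$ is a permutation graph.
\end{fact}

\begin{proof}
Number the vertices. Order them lexicographically, once by $(x_v,y_v,v)$ and once by $(y_v,x_v,v)$. The orders agree on any two vertices that share a coordinate. On any other pair they disagree exactly when $(x_u-x_v)(y_u-y_v)<0$.
\end{proof}

A \defn{block} is a possibly empty stable set whose vertices all have the same neighborhood.

\begin{fact}\label{fact:blocks}
If $V(H)$ is partitioned into blocks, then some maximum cut of $H$ splits no block. In particular, multiplying the size of every block by a positive integer $s$ multiplies $\mc(H)$ by $s^2$.
\end{fact}

\begin{proof}
Start with a maximum cut and consider the blocks one at a time. Move all vertices of the current block to a side containing at most half of their common neighbors. This does not decrease the size of the cut.
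\end{proof}

Our two reductions meet in the following class. Let $2\leq R<n$ be integers, and let $I\subseteq[n-1]$. A \defn{band graph} with parameters $(n,R,I)$ is partitioned into nonempty \defn{spine blocks} $U_j$ and $V_j$ for $j\in[n]$, and possibly empty \defn{link blocks} $L_j$ for $j\in[n-R]$. Its edges are as follows.
\begin{itemize}
\item $U_j$ is complete to $V_j$. If $j\in I$, then $U_j$ is also complete to $V_{j+1}$.
\item $L_j$ is complete to $V_i$ for $j\leq i\leq j+R$, and to $U_i$ for $j<i<j+R$.
\end{itemize}
There are no other edges. A band graph is always given together with its parameters and blocks. Every band graph is the union of three stable sets, namely $\bigcup_j U_j$, $\bigcup_j V_j$ and $\bigcup_j L_j$. We will see in \cref{lem:permutation} that it is also a permutation graph.

We use two results on planar graphs.

\begin{thm}[Garey, Johnson, and Stockmeyer~\cite{GJS76}]\label{thm:planar}
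Given a planar graph $F$ and an integer $t$, it is NP-complete to decide whether $\alpha(F)\geq t$.
\end{thm}

\begin{thm}[Rosenstiehl and Tarjan~\cite{RT86}; Tamassia and Tollis~\cite{TT86}]\label{thm:visibility}
Every planar graph $F$ has a drawing with the following properties, and one can be found in polynomial time. The vertices are pairwise disjoint horizontal segments. Each edge is a vertical segment that joins the segments of its two ends and whose interior meets no other segment. All endpoints have integer coordinates of absolute value $O(|V(F)|)$.
\end{thm}

\section{Maximum cut in band graphs is NP-complete}\label{sec:maxcut}

The goal of this section is the following theorem.

\begin{thm}\label{thm:band}
\maxcut{} is NP-complete on band graphs.
\end{thm}

We reduce from the problem in \cref{thm:planar}. Fix a planar graph $F$. A vertex of degree at most one belongs to some maximum stable set, so deleting it together with its neighbor, if it has one, lowers $\alpha(F)$ by exactly one. We may therefore assume that $F$ is nonempty and has minimum degree at least two.

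\subsection{Scores}

We first express $\alpha(F)$ in terms of signs on a grid. Place the drawing from \cref{thm:visibility} in an integer grid with $h$ rows and $r$ columns, where $h,r=O(|V(F)|)$, so that the last row and the last column meet no segment. Number the $N:=hr$ grid points row by row, from left to right. Thus, the point directly below $p$ is $p+r$.

The points in the last column are the \defn{reference points}. We write $p^*:=r\lceil p/r\rceil$ for the reference point in the row of $p$. The grid points on the segment of a vertex of $F$ form a \defn{bar}, and every other grid point forms a bar by itself. A \defn{signing} is a vector $\sigma\in\{-1,1\}^N$ that is constant on each bar.

For each $x\in V(F)$, put $f_p:=\deg_F(x)-2$, where $p$ is the leftmost point of the bar of $x$. Put $f_p:=0$ for all other points. These numbers are nonnegative, and we denote their sum by $\varphi$. For $p\in[N-r]$, put
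\[
J_p:=\begin{cases}
-1&\text{if $p$ is the upper endpoint of an edge segment},\\
1&\text{if $p$ is an interior point of an edge segment},\\
\varphi&\text{if $p$ is a reference point},\\
0&\text{otherwise}.
\end{cases}
\]
The \defn{score} of a signing $\sigma$ is
\[
   \score(\sigma):=\sum_{p=1}^{N-r}\bigl(J_p\,\sigma_p\sigma_{p+r}+f_p\,\sigma_p\sigma_{p^*}\bigr).
\]
Let $\ell$ be the total length of the edge segments, and put $C_0:=(h-1)\varphi+\ell-2|V(F)|$.

\begin{lem}\label{lem:score}
The maximum score of a signing is $C_0+4\alpha(F)$.
\end{lem}

\begin{proof}
Suppose that the reference points do not all have the same sign, and give them all the sign $1$. The terms $J_p\sigma_p\sigma_{p+r}$ gain at least $2\varphi$ in total, and the terms $f_p\sigma_p\sigma_{p^*}$ lose at most $2\varphi$. Since also $\score(-\sigma)=\score(\sigma)$, we may restrict attention to signings in which every reference point has sign $1$. The last column then contributes $(h-1)\varphi$.

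Fix the sign $\sigma_x$ of the bar of each $x\in V(F)$, and consider an edge $xy$ whose segment has length $\ell_{xy}$. This segment contributes $\ell_{xy}$ terms $J_p\sigma_p\sigma_{p+r}$. Each is $1$ or $-1$, and their product is $-\sigma_x\sigma_y$. The signs of the interior points of the segment are free and occur in no other nonzero term. Hence the largest possible sum of these terms is $\ell_{xy}$ if $\sigma_x\neq\sigma_y$, and $\ell_{xy}-2$ otherwise. In both cases it equals $\ell_{xy}-1-\sigma_x\sigma_y$.

Let $X:=\{x\in V(F):\sigma_x=-1\}$. Then
\begin{align*}
\sum_{x\in V(F)}(\deg_F(x)-2)\,\sigma_x&=2|E(F)|-2|V(F)|-2\vol_F(X)+4|X|,\\
\sum_{xy\in E(F)}\sigma_x\sigma_y&=|E(F)|-2\vol_F(X)+4e_F(X).
\end{align*}
So the best score for this choice of $X$ is $C_0+4(|X|-e_F(X))$. Deleting one end of each edge inside $X$ leaves a stable set, and therefore the maximum of $|X|-e_F(X)$ is $\alpha(F)$.
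\end{proof}

\subsection{The construction}

Put
\[
   B:=\max\Bigl\{N,\ \varphi,\ \sum_p|J_p|\Bigr\},\qquad c:=17B^2,\qquad W:=2Bc=34B^3.
\]
We define a band graph $H$ with $n:=3N$ and $R:=3r$. The indices $3p-2$, $3p-1$ and $3p$ \defn{belong} to the grid point $p$, and so do the spine blocks with these indices. Let $I$ consist of all $j\in[n-1]$ such that $j$ and $j+1$ belong to the same point or to two points of the same bar. The blocks have the following sizes.

\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
$j$ & $3p-2$ & $3p-1$ & $3p$\\
\midrule
$|V_j|$ & $W$ & $W$ & $3W$, plus $c$ if $p=p^*$\\
$|U_j|$ & $3W$ & $W$ & $W$\\
$|L_j|$, for $p\leq N-r$ & $\max\{J_p,0\}+Bf_p$ & $\max\{-J_p,0\}+Bf_p$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

\noindent All these numbers are polynomially bounded in $|V(F)|$, so $H$ can be built in polynomial time.

The spine blocks of each bar form a path $V_j,U_j,V_{j+1},U_{j+1},\dots$ in which consecutive blocks are complete to each other. Call a cut \defn{consistent} if it contains every edge between spine blocks. Give sign $1$ to the vertices on one side of a cut and sign $-1$ to the others. In a consistent cut, there is a signing $\sigma$ such that the $V$-blocks of each point $p$ have sign $\sigma_p$ and its $U$-blocks have sign $-\sigma_p$. We say that the cut \defn{realizes} $\sigma$. Conversely, every signing is realized by a consistent cut, and the link vertices may be placed arbitrarily.

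Let $m_0$ be the number of edges between spine blocks, $m_1$ the number of other edges, and $\Lambda$ the number of link vertices.

\begin{lem}\label{lem:consistent}
Some maximum cut of $H$ is consistent.
\end{lem}

\begin{proof}
We have $\Lambda=\sum_p|J_p|+2B\varphi\leq 3B^2$, and there are $10WN+ch\leq 11WB$ spine vertices. Thus, $m_1\leq 33B^3W<W^2$. By \cref{fact:blocks}, some maximum cut splits no block. If it is not consistent, then two spine blocks that are complete to each other lie on the same side. Its size is then at most $m_0-W^2+m_1<m_0$. This is impossible, since every consistent cut has size at least $m_0$.
\end{proof}

The next lemma explains the block sizes. A link vertex passes over an entire row of the grid, but it is affected only by the points at its two ends and by one reference point. Put $C_1:=m_0+(m_1+3W\Lambda)/2$.

\begin{lem}\label{lem:cutvalue}
For every signing $\sigma$, the maximum size of a consistent cut realizing $\sigma$ differs from $C_1+\frac{W}{2}\score(\sigma)$ by at most $W/4$.
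\end{lem}

\begin{proof}
For a link vertex $v$, let $s(v)$ be the sum of the signs of its neighbors. On the better of the two sides, $v$ is incident with $(\deg(v)+|s(v)|)/2$ cut edges. Link vertices are pairwise nonadjacent, so the maximum in question is
\begin{equation}\label{eq:links}
   m_0+\frac{m_1}{2}+\frac12\sum_{v\text{ link vertex}}|s(v)|.
\end{equation}

Let $p\in[N-r]$ and $q:=p+r$, and let $v\in L_{3p-2}\cup L_{3p-1}$. Exactly one of the points $p,p+1,\dots,q-1$ is a reference point, namely $p^*$. The vertex $v$ is adjacent to all of $V_{3p^*}$, and it has no neighbor in $V_{3q}$. Hence the additional sets of $c$ vertices at the reference points contribute exactly $c\,\sigma_{p^*}$ to $s(v)$. We ignore these additional vertices in the rest of the count.

For each point strictly between $p$ and $q$, the vertex $v$ has $5W$ neighbors in the $V$-blocks and $5W$ in the $U$-blocks, and their signs cancel. At the two ends, the numbers of neighbors are as follows.
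\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
 & $V$-blocks of $p$ & $U$-blocks of $p$ & $V$-blocks of $q$ & $U$-blocks of $q$\\
\midrule
$v\in L_{3p-2}$ & $5W$ & $2W$ & $W$ & $0$\\
$v\in L_{3p-1}$ & $4W$ & $W$ & $2W$ & $3W$\\
\bottomrule
\end{tabular}
\end{center}
Therefore $s(v)=3W\sigma_p\pm W\sigma_q+c\,\sigma_{p^*}$, with the plus sign for $L_{3p-2}$ and the minus sign for $L_{3p-1}$. Since $c\leq W$, the sign of $s(v)$ is $\sigma_p$, and so
\[
   |s(v)|=3W\pm W\sigma_p\sigma_q+c\,\sigma_p\sigma_{p^*}.
\]
The sizes of $L_{3p-2}$ and $L_{3p-1}$ have difference $J_p$ and sum $|J_p|+2Bf_p$. Using $W=2Bc$, we obtain
\[
   \sum_{v\text{ link vertex}}|s(v)|=3W\Lambda+W\,\score(\sigma)+c\sum_{p=1}^{N-r}|J_p|\,\sigma_p\sigma_{p^*}.
\]
The last term has absolute value at most $cB=W/2$. The lemma now follows from~\eqref{eq:links}.
\end{proof}

\begin{proof}[Proof of \cref{thm:band}]
Put $C:=C_1+WC_0/2$. By \cref{lem:score,lem:consistent,lem:cutvalue},
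\[
   \bigl|\mc(H)-C-2W\alpha(F)\bigr|\leq W/4.
\]
Hence, for every integer $t$, we have $\alpha(F)\geq t$ if and only if $\mc(H)\geq C+2Wt-W$. The result follows from \cref{thm:planar}.
\end{proof}

\section{Densest $k$-subgraph in permutation graphs is NP-complete}\label{sec:padding}

For a rational number $\beta$, put
\[
   g_\beta(S):=\beta\,\vol(S)-e(S).
\]
We will see that every nontrivial case of \abp{} is equivalent to maximizing $g_\beta$ over sets of a given size, for some $\beta>0$. For example, $g_1(S)$ is the number of edges covered by $S$. The main step is therefore the following theorem.

\begin{thm}\label{thm:beta}
Fix a rational number $\beta>0$. Given a permutation graph $G$ that is the union of three stable sets, an integer $k$ and a threshold, it is NP-complete to decide whether $g_\beta(S)$ reaches the threshold for some set $S$ of $k$ vertices.
\end{thm}

We reduce from \maxcut{} on band graphs. Inside a band graph $H$, the size of a cut is $2g_{1/2}(S)$. So the task is to pad $H$ in such a way that the degree of each vertex compensates for the difference between $\beta$ and $1/2$, while the padding itself is never worth choosing.

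\subsection{The construction}

Let $H$ be a band graph with parameters $(n,R,I)$. Write $\beta=\mu/\nu$ with $\mu$ and $\nu$ positive integers. By \cref{fact:blocks}, we may multiply all block sizes by $2\mu$. After doing so,
\[
   \eta(v):=\frac{\deg_H(v)}{2\beta}-\deg_H(v)
\]
is an integer for every $v\in V(H)$. It is constant on blocks, and we write $\eta(X)$ for its value on a nonempty block $X$. Put
\begin{gather*}
   k:=|V(H)|,\qquad K:=\max\Bigl\{k,\ \max_{v\in V(H)}|\eta(v)|\Bigr\},\\
   T:=7RK+\lceil K/\beta\rceil,\qquad D:=(R+1)T+2K.
\end{gather*}

The graph $G$ is obtained from $H$ by adding the following pairwise disjoint stable sets:
\begin{itemize}
\item a set $A_j$ of size $T$, for each $j$ with $1-R\leq j\leq n$;
\item a set $P_j$ of size $T+2K+\eta(U_j)$, for each $j\in[n]$;
\item a set $Q_j$ of size $2K+\eta(V_j)$, for each $j\in[n]$;
\item a set $Z$ of size $k$ and a set $Y$ of size $D$.
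\end{itemize}
Each $P_j$ is divided into two blocks $P'_j$ and $P''_j$. Whenever $L_j$ is nonempty, we require that
\begin{equation}\label{eq:split}
   |P'_{j+R}|=D+\eta(L_j)-\sum_{i=j}^{j+R-1}|P_i|-\sum_{i=j+1}^{j+R}|Q_i|.
\end{equation}
All other sets $P'_i$ are empty. To see that~\eqref{eq:split} is possible, note that
\begin{equation}\label{eq:sizes}
   T+K\leq|P_i|\leq T+3K\qquad\text{and}\qquad K\leq|Q_i|\leq 3K.
\end{equation}
So the right side of~\eqref{eq:split} lies between $T+K-6RK$ and $T+3K-2RK$. Since $T\geq 7RK$ and $R\geq 2$, it lies between $0$ and $T$, and hence is at most $|P_{j+R}|$.

The new edges are as follows, where sets whose index is out of range are regarded as empty.
\begin{itemize}
\item $P_j$ is complete to $U_j$, and $Q_j$ is complete to $V_j$.
\item $A_j$ is complete to $V_i$ for $j\leq i\leq j+R$, to $U_i$ and $P_i$ for $j\leq i<j+R$, and to $Q_i$ for $j<i<j+R$.
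\item $L_j$ is complete to $P_i$ for $j\leq i<j+R$, to $P'_{j+R}$, and to $Q_i$ for $j<i\leq j+R$.
\item $Z$ is complete to $Y$.
\end{itemize}
As $R<n\leq k$ and $K=O(k)$, the graph $G$ has $O(k^3)$ vertices and can be built in polynomial time. We call the vertices of $V(H)\cup Z$ \defn{active}, and all other vertices \defn{passive}.

\begin{lem}\label{lem:degrees}
Every $v\in V(H)$ has degree $D+\deg_H(v)/(2\beta)$ in $G$, and every vertex of $Z$ has degree $D$. Every passive vertex has degree at most $D-K/\beta$.
\end{lem}

\begin{proof}
The claim for $Z$ is clear. For $v\in V(H)$, we must show that $v$ has exactly $D+\eta(v)$ passive neighbors. The passive neighbors of a vertex of $V_i$ are the vertices of $A_{i-R},\dots,A_i$ and $Q_i$. Their number is $(R+1)T+2K+\eta(V_i)$. The passive neighbors of a vertex of $U_i$ are the vertices of $A_{i-R+1},\dots,A_i$ and $P_i$. Their number is $RT+T+2K+\eta(U_i)$. For a link vertex, the required count is~\eqref{eq:split}.

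A passive vertex has at most $k\leq K$ active neighbors. A vertex of $Y$ has no passive neighbor. The passive neighbors of a vertex of $P_i\cup Q_i$ lie in at most $R$ of the sets $A_j$, so there are at most $RT$ of them. By~\eqref{eq:sizes}, a vertex of $A_j$ has at most $R(T+3K)+3RK$ passive neighbors. Thus, every passive vertex has degree at most
\[
   RT+7RK=(R+1)T-\lceil K/\beta\rceil\leq D-K/\beta.\qedhere
\]
\end{proof}

An exchange argument now removes the padding from consideration, and only its effect on the degrees remains.

\begin{lem}\label{lem:reduction}
The maximum of $g_\beta(S)$ over all sets $S$ of $k$ vertices of $G$ is $\beta Dk+\mc(H)/2$.
\end{lem}

\begin{proof}
Let $S$ attain the maximum, and suppose that it contains a passive vertex. There are $2k$ active vertices, so we can replace this vertex by an active vertex outside $S$. By \cref{lem:degrees}, this increases $\beta\,\vol_G(S)$ by at least $K$. It increases $e_G(S)$ by at most $k-1<K$. Hence $g_\beta(S)$ increases, which is a contradiction.

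Now let $S$ be any set of $k$ active vertices, and put $X:=S\cap V(H)$. The vertices of $Z$ have no active neighbors, so $e_G(S)=e_H(X)$. By \cref{lem:degrees},
\[
   g_\beta(S)=\beta Dk+\frac12\vol_H(X)-e_H(X)=\beta Dk+\frac12\cut_H(X).
\]
Since $|Z|=|V(H)|=k$, every $X\subseteq V(H)$ arises from some such $S$.
\end{proof}

\subsection{A representation by points}

It remains to check that our graphs lie in the required class.

\begin{lem}\label{lem:permutation}
The graph $G$ is a permutation graph and is the union of three stable sets. Moreover, every band graph is a permutation graph.
\end{lem}

\begin{proof}
We first ignore $Y$ and $Z$. Place all vertices of a block at the same point, according to the following table. Here $\varepsilon_j:=1$ if $j\in I$, and $\varepsilon_j:=0$ otherwise.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Layer & Block & $x$ & $y$\\
\midrule
1 & $V_j$ & $10j+2$ & $10j$\\
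  & $P'_j$ & $10j+3$ & $10j+2$\\
  & $P''_j$ & $10j+3$ & $10j+3$\\
\midrule
2 & $Q_j$ & $10j$ & $10j+2$\\
  & $U_j$ & $10j+1$ & $10j+10+\varepsilon_j$\\
\midrule
3 & $A_j$ & $10j$ & $10(j+R)+2$\\
  & $L_j$ & $10j+1$ & $10(j+R)+3$\\
\bottomrule
\end{tabular}
\end{center}
We verify the hypothesis of \cref{fact:points}. List the blocks of one layer by increasing $j$, and for equal $j$ in the order of the table. Along this list, both coordinates are nondecreasing. So no two points of the same layer satisfy $(x_u-x_v)(y_u-y_v)<0$, and indeed each layer is a stable set of $G$.

The difference $y-x$ is at most $0$ in layer~1, is between $2$ and $10$ in layer~2, and is $10R+2$ in layer~3. Hence, if $(x_u-x_v)(y_u-y_v)<0$, then the point in the higher layer has the smaller $x$-coordinate and the larger $y$-coordinate. For each block in layer~2 or~3, the next table lists the indices $i$ for which a block of a lower layer has strictly larger $x$ and strictly smaller $y$.
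\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
 & $V_i$ & $P'_i$ & $P''_i$ & $Q_i$ & $U_i$\\
\midrule
$Q_j$ & $\{j\}$ & $\emptyset$ & $\emptyset$ & & \\
$U_j$ & $[j,j+\varepsilon_j]$ & $\{j\}$ & $\{j\}$ & & \\
$A_j$ & $[j,j+R]$ & $[j,j+R)$ & $[j,j+R)$ & $(j,j+R)$ & $[j,j+R)$\\
$L_j$ & $[j,j+R]$ & $[j,j+R]$ & $[j,j+R)$ & $(j,j+R]$ & $(j,j+R)$\\
\bottomrule
\end{tabular}
\end{center}
These are exactly the adjacencies of $G-(Y\cup Z)$.

Finally, let $M$ exceed all coordinates used so far. Place $Z$ at $(M,M+1)$ and $Y$ at $(M+1,M)$, and add them to layers~2 and~1, respectively. This creates exactly the edges between $Y$ and $Z$, and the three layers remain stable sets.

The argument does not depend on the sizes of the blocks. Omitting all the padding therefore gives a representation of an arbitrary band graph.
\end{proof}

\Cref{thm:beta} follows from \cref{thm:band} and \cref{lem:reduction,lem:permutation}. Likewise, \cref{thm:maxcut} follows from \cref{thm:band} and \cref{lem:permutation}, since band graphs are $3$-colorable. We can now prove the classification.

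\begin{proof}[Proof of \cref{thm:dichotomy}]
First suppose that $a<2b$, and put $\beta:=b/(2b-a)$. Since $\cut(S)=\vol(S)-2e(S)$,
\[
   a\cdot e(S)+b\cdot\cut(S)=(2b-a)\,g_\beta(S).
\]
If $\beta>0$, then we are done by \cref{thm:beta}. Otherwise $1-\beta>0$. For every graph $G$, we have $\vol(V(G)\setminus S)=2|E(G)|-\vol(S)$ and $e(V(G)\setminus S)=|E(G)|-\vol(S)+e(S)$. It follows that
\[
   g_\beta(V(G)\setminus S)=(2\beta-1)|E(G)|+g_{1-\beta}(S).
\]
So maximizing $g_\beta$ over sets of size $|V(G)|-k$ is the same as maximizing $g_{1-\beta}$ over sets of size $k$, and \cref{thm:beta} applies again.

Now suppose that $a>2b$. If $|S|=k$ and $\overline{G}$ is the complement of $G$, then
\[
   e_{\overline{G}}(S)=\binom{k}{2}-e_G(S)\qquad\text{and}\qquad
   \cut_{\overline{G}}(S)=k(|V(G)|-k)-\cut_G(S).
\]
Thus, the objective for $(a,b)$ on $\overline{G}$ differs by a constant from the objective for $(-a,-b)$ on $G$. The latter problem is NP-complete by the first case. Complementation preserves permutation graphs and turns stable sets into cliques, which completes the proof.
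\end{proof}

\Cref{thm:dks} is the case $(a,b)=(1,0)$ of \cref{thm:dichotomy}. \Cref{cor:inversions} is the case $(a,b)=(-1,0)$. Indeed, sorting the points of \cref{lem:permutation} as in \cref{fact:points} produces the required permutation, and its decreasing subsequences are the cliques of $G$.

Permutation graphs are contained in both the circle graphs and the trapezoid graphs (see~\cite{Golumbic04}), so we also obtain the following.

\begin{cor}
\dks{}, \sks{} and \pvc{} are NP-complete on circle graphs and on trapezoid graphs.
\end{cor}

\begin{rem}
The link vertices form triangles with the spine, and our reduction relies on them. It says nothing about bipartite permutation graphs or their complements, so we do not claim that the number three is best possible in \cref{thm:dks,thm:dichotomy}. Our graphs contain induced cycles of length four, and the reduction does not apply to interval graphs either.
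\end{rem}

\section*{AI Declaration}
This paper was written by an AI system. Its proofs have not been checked by a computer program.

\end{document}
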